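\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SB}{\overline{\mathcal{S}}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A Martingale Proof of the Dimension-free $L_2$ Maximal Inequality\\ for Spherical Means in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the maximal inequality of Harrow, Kolla and Schulman, with constant $4\sqrt2$. Pairing the coordinates at random exhibits the spherical means as averages of martingales, and Doob's inequality does the rest.
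\end{abstract}

\section{Introduction}

Let $\II^n=\{0,1\}^n$ carry the Hamming distance $d$, and let $V$ be the space of functions $f:\II^n\to\RR$, with $\|f\|_2^2=\sum_x f(x)^2$. We identify linear operators on $V$ with matrices indexed by $\II^n$. The \emph{maximal operator} of a finite family $\mathcal{A}$ of such operators is
\[ M_{\mathcal{A}}f(x)=\max_{A\in\mathcal{A}}|Af(x)|. \]
Our subject is the family $\cS=\{S_k\}_{k=0}^n$ of \emph{spherical means},
\[ S_kf(x)=\binom nk^{-1}\sum_{y:\,d(x,y)=k}f(y). \]

\begin{theorem}\label{thm:main}
For every $n$ and every $f\in V$, $\ \|M_{\cS}f\|_2\le 4\sqrt2\,\|f\|_2$.
\end{theorem}

With an unspecified absolute constant in place of $4\sqrt2$, this is the main theorem of Harrow, Kolla and Schulman~\cite{HKS}. They compare $S_k$ with averages over many radii by a square-function method of Stein~\cite{Stein}. This requires a uniform decay bound for Krawtchouk polynomials, which they derive from orthogonality and the location of the roots. Estimates for binomial probabilities then lead from the averaged operators to the noise semigroup, where the maximal ergodic theorem and Marcinkiewicz interpolation apply.

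The inequality has since been extended to $L_p$ for $p>1$~\cite{Krause}, to products of complete graphs~\cite{GKK}, to operator-valued functions~\cite{GX}, and to variation seminorms over radii of one parity~\cite{Lyzwa}. These extensions also rest on Krawtchouk estimates and the noise semigroup. Recent dimension-free bounds for Euclidean balls in $\ZZ^d$~\cite{HNW,JS} obtain their multiplier estimates by saddle-point analysis.

The proof below uses no Fourier analysis, special functions, asymptotics or interpolation. Its one outside ingredient is Doob's $L_2$ inequality, whose short proof is in the Appendix.

\subsection{Combinatorial interpretation}

Mark at most $\ep 2^n$ vertices and let $f$ be the indicator of the marked set. By Theorem~\ref{thm:main} the mean of $(M_{\cS}f)^2$ is at most $32\ep$. Hence some vertex has at most a $\sqrt{32\ep}$ fraction of marked points on each of its spheres. In particular, the conclusion of~\cite{HKS} that some vertex sees an unmarked majority at every radius holds whenever $\ep<1/128$.

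\subsection{Proof overview}

Assume $n\ge2$, since otherwise $\cS$ consists of at most two isometries and the theorem is trivial. Put $m=\lfloor n/2\rfloor$ and $\SB=\{S_k\}_{k=0}^m$.

Call $E_0,\dots,E_m$ a \emph{chain of averages} if they are symmetric matrices with nonnegative entries and
\begin{equation}\label{eq:chain}
E_kE_\ell=E_{\max(k,\ell)}\qquad(0\le k,\ell\le m).
\end{equation}
In our application $E_k$ averages over the cells of a partition of $\II^n$ that coarsens as $k$ grows, so $(E_kg)_k$ is a reverse martingale. Such sequences obey a classical bound.

\begin{theorem}[Doob~\cite{Doob}]\label{thm:doob}
For every chain of averages and every $g\in V$, $\ \big\|\max_k|E_kg|\big\|_2\le2\|g\|_2$.
\end{theorem}

The new step is an exact representation of the spherical means by two martingales, one for even radii and one for odd. Throughout, $\EE$ denotes the average over a uniformly random permutation $\sigma$ of $\{1,\dots,n\}$.

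\begin{prop}\label{prop:rep}
To each $\sigma$ one can assign a chain of averages $E_0,\dots,E_m$ and linear operators $T_0,T_1$ on $V$ so that
\begin{enumerate}
\item[(a)] $S_k=\EE[E_kT_{k\bmod2}]$ for $0\le k\le m$;
\item[(b)] $\|T_0f\|_2^2+\|T_1f\|_2^2\le4\|f\|_2^2$ for every $\sigma$ and every $f\in V$.
\end{enumerate}
\end{prop}

We construct the chain in Sec.~\ref{sec:pairs} and the operators $T_0,T_1$ in Sec.~\ref{sec:rep}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a) and Cauchy--Schwarz, at every point $x$,
\[ M_{\SB}f(x)^2\le\EE\Big[\max_k|E_kT_0f(x)|^2+\max_k|E_kT_1f(x)|^2\Big]. \]
Sum over $x$, and for each $\sigma$ apply Theorem~\ref{thm:doob} and then (b):
\[ \|M_{\SB}f\|_2^2\le4\,\EE\big[\|T_0f\|_2^2+\|T_1f\|_2^2\big]\le16\|f\|_2^2. \]
The antipodal operator $\iota=S_n$ is an isometry, and $S_{n-k}=S_k\iota$. Therefore
\[ \|M_{\cS}f\|_2^2\le\|M_{\SB}f\|_2^2+\|M_{\SB}\,\iota f\|_2^2\le32\|f\|_2^2. \qedhere \]
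\end{proof}

Several of the ideas are borrowed. The antipodal reduction, the separation of radii by parity and the use of the differences $S_k-S_{k+2}$ come from~\cite{HKS}. Proving a maximal inequality by writing the operators as conditional expectations of a martingale goes back to Rota~\cite{Rota}, who treated even powers of a self-adjoint Markov operator. Splitting a symmetric sum into disjoint blocks by a random permutation is familiar from Hoeffding's treatment of $U$-statistics~\cite{Hoeffding}. We have not found Proposition~\ref{prop:rep} in the literature.

\begin{remark}
Part (b) comes from orthogonality, so this argument does not give Krause's range $1<p<2$. As for the constant, it cannot be lowered below $2$. Let $f$ be the indicator of the points of even weight with first coordinate $0$, a set of density $1/4$. At every point one of $S_0f,S_1f,S_{n-1}f,S_nf$ is at least $1-1/n$, so $\|M_{\cS}f\|_2\ge2(1-1/n)\|f\|_2$.
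\end{remark}

\section{Random pairings and spheres}\label{sec:pairs}

Let $\tau_i$ be the operator on $V$ that flips bit $i$ of the argument. The $\tau_i$ are commuting symmetric permutation matrices with $\tau_i^2=I$. Every operator below is a polynomial in them, so all of our operators are symmetric and commute with one another.

Use $\sigma$ to form $m$ disjoint pairs of flips,
\[ a_j=\tau_{\sigma(2j-1)},\qquad b_j=\tau_{\sigma(2j)}\qquad(1\le j\le m), \]
leaving one coordinate unused if $n$ is odd. For $0\le k\le m$ define
\[ E_k=\prod_{j=1}^k\frac{I+a_jb_j}{2},\qquad U_k=\prod_{j=1}^ka_j, \]
with $E_0=U_0=I$. Each $U_k$ is a permutation matrix, hence an isometry. The factors of $E_k$ are idempotent and have nonnegative entries, so $E_0,\dots,E_m$ is a chain of averages.

Its differences $D_j=E_j-E_{j+1}$, $0\le j<m$, satisfy by~\eqref{eq:chain}
\begin{equation}\label{eq:cut}
E_kD_j=\begin{cases}D_j&\text{if }j\ge k,\\ 0&\text{if }j<k.\end{cases}
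\end{equation}
It follows that for each $\ell\le m$ the operators $D_0,\dots,D_{\ell-1},E_\ell$ are mutually orthogonal projections with sum $I$.

The link with spheres is the following. Flipping one bit in each of $k$ pairs moves a point to distance exactly $k$, and flipping both bits of a further pair moves it to distance exactly $k+2$.

\begin{lemma}\label{lem:pair}
$\EE[U_kE_k]=S_k$ for $0\le k\le m$, and $\EE[2U_kD_k]=S_k-S_{k+2}$ for $0\le k<m$.
\end{lemma}

\begin{proof}
For a fixed $J\subseteq\{1,\dots,n\}$, the set $\sigma(J)$ is uniform among sets of size $|J|$, so
\[ \EE\prod_{i\in J}\tau_{\sigma(i)}=S_{|J|}. \]
Since $a_j^2=I$,
\[ U_kE_k=\prod_{j=1}^k\frac{a_j+b_j}{2}. \]
Expanded, this is an average of products $\prod_{i\in J}\tau_{\sigma(i)}$ over sets $J\subseteq\{1,\dots,2k\}$ of size $k$, which gives the first identity. Multiplying by $a_{k+1}b_{k+1}$ adds the two new elements $2k+1,2k+2$ to each $J$, so $\EE[U_kE_ka_{k+1}b_{k+1}]=S_{k+2}$. The second identity follows because $2D_k=E_k(I-a_{k+1}b_{k+1})$.
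\end{proof}

\section{Spheres are averaged martingales: proof of Proposition~\ref{prop:rep}}\label{sec:rep}

For $r\in\{0,1\}$ let $m_r$ be whichever of $m-1,m$ has the parity of $r$. All congruences below are modulo $2$. Define
\begin{equation}\label{eq:T}
T_r=U_{m_r}E_{m_r}+\sum_{\substack{0\le j<m_r\\ j\equiv r}}2U_jD_j.
\end{equation}

\begin{proof}[Proof of (a)]
Let $0\le k\le m$ and $r=k\bmod2$, so that $k\le m_r$. By~\eqref{eq:chain} and~\eqref{eq:cut}, multiplying~\eqref{eq:T} by $E_k$ deletes the terms with $j<k$ and leaves the others unchanged. By Lemma~\ref{lem:pair}, the expectation of what remains telescopes:
\[ \EE[E_kT_r]=S_{m_r}+\sum_{\substack{k\le j<m_r\\ j\equiv k}}(S_j-S_{j+2})=S_k. \qedhere \]
\end{proof}

\begin{proof}[Proof of (b)]
Since the operators commute, the terms of $T_rf$ lie in the ranges of the mutually orthogonal projections $E_{m_r}$ and $D_j$, $j<m_r$. Since the $U_j$ are isometries,
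\[ \|T_rf\|_2^2=\|E_{m_r}f\|_2^2+4\sum_{\substack{0\le j<m_r\\ j\equiv r}}\|D_jf\|_2^2. \]
Add the cases $r=0$ and $r=1$. Each $j$ with $0\le j\le m-2$ occurs once, and $\|E_mf\|_2\le\|E_{m-1}f\|_2$, so
\[ \|T_0f\|_2^2+\|T_1f\|_2^2\le2\|E_{m-1}f\|_2^2+4\sum_{j=0}^{m-2}\|D_jf\|_2^2\le4\|f\|_2^2. \]
The last step is Pythagoras' theorem for $f=E_{m-1}f+\sum_{j=0}^{m-2}D_jf$.
\end{proof}

\appendix
\section{The maximal inequality for martingales}

To keep the paper self-contained we prove Theorem~\ref{thm:doob}. The argument is not new: it is the standard linearization method of Kolmogorov--Seliverstov and Plessner.

\begin{proof}
For each $x$ choose an index $k(x)$ maximizing $|E_kg(x)|$, and let $L$ be the matrix with entries $L(x,y)=E_{k(x)}(x,y)$. Then $\max_k|E_kg|=|Lg|$. By symmetry, \eqref{eq:chain} and nonnegativity,
\[ 0\le(LL^{\mathsf T})(x,y)=E_{\max(k(x),k(y))}(x,y)\le L(x,y)+L(y,x). \]
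Increasing the entries of a nonnegative matrix cannot decrease its operator norm. Hence
\[ \|L\|_{2\to2}^2=\|LL^{\mathsf T}\|_{2\to2}\le\|L+L^{\mathsf T}\|_{2\to2}\le2\|L\|_{2\to2}, \]
and so $\|L\|_{2\to2}\le2$.
\end{proof}

\end{document}
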